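\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\R{\mathbb R}
\def\P{\mathbb P}\def\E{\mathbb E}
\def\cF{\mathcal F}\def\cL{\mathcal L}\def\cB{\mathcal B}\def\cN{\mathcal N}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Stability of the Absolutely Continuous Spectrum on Tree Graphs under Strongly Correlated Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
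This work concerns operators $H_\lambda=T+U+\lambda V$ on a regular rooted tree, where $T$ is the adjacency matrix, $U$ is radial and periodic, and $V$ is a stationary random potential. Aizenman, Sims and Warzel proved that the absolutely continuous (ac) spectrum is continuous at $\lambda=0$ if $V$ is weakly correlated across branches. We show that, among potentials with finite variance and trivial tail, exact radial symmetry is the only obstruction. For every other such potential, however strongly correlated, the ac spectrum is continuous at $\lambda=0$ and the singular spectral weight in the bands tends to zero. The ac density converges in $L^1$ if the spherical averages of $V$ obey the law of large numbers. A finite first moment suffices for ac spectrum to survive in every interval of the bands, and no moment of lower order does. For the persistence statements, tail triviality can be relaxed to a non-determinism condition. Without that condition the ac density may collapse even for bounded non-radial potentials.
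\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this work is to determine which correlations a random potential on a tree may have without destroying the absolutely continuous (ac) spectrum at weak disorder.

Two opposite cases have long been understood. If the potential is constant on the spheres around the root, and iid from sphere to sphere, the problem is one-dimensional and any amount of disorder removes the ac spectrum \cite{Kot,Sim,PF}. If the values at all sites are iid, the ac spectrum persists \cite{Klein}. Aizenman, Sims and Warzel \cite{ASW} extended the persistence to \emph{weakly correlated} potentials, for which the joint law on two sibling branches dominates a multiple of the product of its marginals. That condition is still close to independence. It fails, for instance, if siblings share a random value, or if a radial iid noise of any size is added to an iid potential. Here we treat the range between the two cases.

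\subsection{Statement of the main result}

Let $\T$ be the rooted tree in which every vertex has $K\ge2$ children, and let $|v|$ be the distance of $v$ to the root $0$. A function on $\T$ is \emph{radial} if it depends only on $|v|$. On $\ell^2(\T)$ consider
\begin{equation}
H_\lambda=T+U+\lambda V ,
\end{equation}
where $T$ is the adjacency operator, $U$ is radial and $\tau$-periodic in $|v|$, and $V$ is a real random potential on a probability space $(\Omega,\P)$. We write $\Sigma_{\rm ac}(\lambda)$ for the ac spectrum of $H_\lambda$. The set $\Sigma:=\Sigma_{\rm ac}(0)$ is a finite union of closed intervals. The spectral measure of $H_\lambda$ at the root is decomposed as
\[
\mu_\lambda(dE)=\rho_\lambda(E)\,dE+\mu_\lambda^{\rm sing}(dE),
\]
and $\cL$ denotes Lebesgue measure. Our assumptions, explained in Subsection~\ref{sec:ass}, are:
\begin{itemize}
\item[\bf B1:] $V$ is stationary under the endomorphisms of the rooted tree.
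\item[\bf B2:] $\E[V_0^2]<\infty$.
\item[\bf B3:] $V$ is transversally non-deterministic.
\end{itemize}
Condition {\bf B3} places no bound on the strength of the correlations. It holds for every stationary potential which has a trivial tail and is not almost surely radial.

\begin{theorem}\label{thm:main}
Let $U$ be radial and periodic, and let $V$ satisfy {\bf B1}--{\bf B3}. Then:
\begin{enumerate}
\item The ac density stays positive throughout $\Sigma$, in the sense that
\begin{equation}\label{eq:main1}
\lim_{\varepsilon\downarrow0}\,\limsup_{\lambda\to0}\ \E\,\cL\{E\in\Sigma:\rho_\lambda(E)\le\varepsilon\}=0 .
\end{equation}
In particular, $\lim_{\lambda\to0}\E\,\cL[I\cap\Sigma_{\rm ac}(\lambda)]=\cL[I]$ for every Borel set $I\subseteq\Sigma$.
\item As $\lambda\to0$, $\E\,\mu_\lambda^{\rm sing}(\Sigma)\to0$, and $\rho_\lambda\to\rho_0$ weakly in $L^1(\Sigma\times\Omega)$.
\item If moreover $V$ has a trivial tail and $\Var\big(K^{-n}\sum_{|v|=n}V_v\big)\to0$ as $n\to\infty$, then
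\begin{equation}\label{eq:main3}
\lim_{\lambda\to0}\int_\Sigma\E\,|\rho_\lambda(E)-\rho_0(E)|\,dE=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The mere survival of ac spectrum requires one moment less.

\begin{theorem}\label{thm:first}
Let $V$ satisfy {\bf B1}, {\bf B3} and $\E|V_0|<\infty$. Then for every non-empty open interval $I\subset\Sigma$,
\[
\lim_{\lambda\to0}\P\big(\Sigma_{\rm ac}(\lambda)\cap I\ne\emptyset\big)=1 .
\]
\end{theorem}

If the tail is trivial, $\Sigma_{\rm ac}(\lambda)$ is non-random, since it is unaffected by perturbations of finite rank. One then obtains a dichotomy.

\begin{corollary}\label{cor}
Let $V$ be stationary, non-constant, with trivial tail and $\E|V_0|<\infty$.
\begin{enumerate}
\item If $V$ is almost surely radial, then $\Sigma_{\rm ac}(\lambda)=\emptyset$ for all $\lambda\ne0$.
\item Otherwise, every non-empty open interval in $\Sigma$ meets $\Sigma_{\rm ac}(\lambda)$ for all small $\lambda$. If also $\E[V_0^2]<\infty$, then $\cL[\Sigma\setminus\Sigma_{\rm ac}(\lambda)]\to0$.
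\end{enumerate}
\end{corollary}

The following examples, constructed in Appendix~\ref{app:ex}, show the role of the hypotheses.

\begin{proposition}\label{prop:ex}
Let $K=2$ and $U=0$.
\begin{enumerate}
\item There is a stationary non-radial $V$ with trivial tail and $\E|V_0|^p<\infty$ for all $p<1$, for which $\Sigma_{\rm ac}(\lambda)=\emptyset$ at every $\lambda\ne0$.
\item There is a bounded $V$ with trivial tail which satisfies {\bf B1}--{\bf B3} but not \eqref{eq:main3}.
\item For every compact interval $I\subset(-2\sqrt2,2\sqrt2)$ there is a bounded, stationary, almost surely non-radial $V$ such that $\rho_\lambda\to0$ in measure on $I\times\Omega$.
\end{enumerate}
\end{proposition}

\subsection{The assumptions}\label{sec:ass}

We denote by $\cN_v^+$ the set of children of $v$, and by $\T_v$ the subtree formed by $v$ and its descendants. An endomorphism is an injective map $s:\T\to\T$ with $s(\cN_v^+)=\cN_{sv}^+$ for all $v$. Stationarity means that $(V_{sv})_{v\in\T}$ has the law of $V$ for each such $s$, as in \cite{ASW}. This is weaker than invariance under the automorphisms of an unrooted tree. In particular, it admits radial disorder.

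Throughout, $x$ and $y$ are two distinct children of the root. For $f:\T\to\R$ put
\begin{equation}
A_n(v;f):=K^{-n}\sum_{w\in\T_v,\ |w|=|v|+n}f_w ,\qquad D_n(f):=A_n(x;f)-A_n(y;f).
\end{equation}
The argument $f$ is omitted if $f=V$. Let $\cF_L:=\sigma(V_w:|w|\ge L)$. The \emph{tail} is $\cF_\infty:=\bigcap_L\cF_L$.

\begin{definition}
$V$ is \emph{transversally non-deterministic} if, almost surely, the conditional law of the sequence $(D_n)_{n\ge0}$ given $\cF_\infty$ is not a point mass.
\end{definition}

Suppose that $V$ is stationary, has a trivial tail, and violates {\bf B3}. Then each $D_n$ is constant, hence zero by the symmetry between $x$ and $y$. By stationarity all siblings have the same averages $A_n$, so $V_w=A_{|w|}(0)$ and $V$ is radial. This proves the claim made before Theorem~\ref{thm:main}. Condition {\bf B3} also holds for the sum of an arbitrary stationary potential and an independent non-constant iid one, because $D_0$ is then non-degenerate given $\cF_2$.

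Under {\bf B1} and {\bf B2} one has $\E A_n(0)^2-\E A_{n+1}(0)^2=\frac{K-1}{2K}\E D_n^2$, and hence
\begin{equation}\label{eq:Dsum}
\sum_n\E D_n^2<\infty .
\end{equation}
Weak correlation with constant $\kappa$ gives $\E D_n^2\ge2\kappa\Var A_n(0)$. It therefore implies the variance condition in part~3 of Theorem~\ref{thm:main}.

\subsection{Relation with previous results}

The main theorem of \cite{ASW} asserts the continuity of $\cL[I\cap\Sigma_{\rm ac}(\lambda)]$ and the convergence \eqref{eq:main3} for stationary, weakly correlated, log-integrable potentials. It was extended to certain quasi-periodic backgrounds in \cite{AW05}. Theorem~\ref{thm:main} replaces weak correlation by {\bf B3}, at the price of a stronger moment condition. By Proposition~\ref{prop:ex} some such price is unavoidable. Our theorem does not contain that of \cite{ASW}, which also covers heavy tails and some deterministic potentials.

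For iid potentials much more is known. Purely ac spectrum at weak disorder was established in \cite{Klein}, with other proofs in \cite{FHS07,JL}; see also \cite{JLW} for a short proof of existence. Under regularity assumptions, delocalization extends beyond the unperturbed spectrum \cite{AW13,DS}, and mobility edges have been located for large $K$ \cite{AL}. Trees of finite cone type are treated in \cite{KLW}. All of these works use the independence of disjoint branches.

The closest result for strong correlations is due to Froese, Hasler and Spitzer \cite{FHS09}. On each sphere of the binary tree they repeat a pair $(q_1,q_2)$ of bounded random values, chosen independently for different spheres, with $\E[q_1+q_2]=0$. They prove purely ac spectrum on a proper subinterval of the band, provided $2\E[q_1q_2]<\frac12\E[q_1^2+q_2^2]$. Up to a random relabeling of siblings and the value at the root, their model satisfies {\bf B1}--{\bf B3} as soon as $\P(q_1\ne q_2)>0$. Our first two examples are of this form. We do not prove purity.

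\section{The forward resolvents}

\subsection{The recursion relation}

For $z=E+i\eta\in\C^+$ let $\Gamma_v=\Gamma_v(\lambda,z)$ be the diagonal element at $v$ of the resolvent of the restriction of $H_\lambda$ to $\ell^2(\T_v)$, and let $u_v:=\Im\Gamma_v$. Then $\pi\rho_\lambda(E)=u_0(E+i0)$ for almost every $E$, and
\begin{equation}\label{eq:rec}
\Gamma_v=\Big(U_v+\lambda V_v-z-\sum_{c\in\cN_v^+}\Gamma_c\Big)^{-1},\qquad
u_v=|\Gamma_v|^2\Big(\eta+\sum_{c\in\cN_v^+}u_c\Big).
\end{equation}
We write $g_v(z)$ for the value at $\lambda=0$. It is radial, and we also index it by the generation. The following facts are standard Floquet theory; see \cite[App.~A]{ASW} and \cite[Ch.~7]{Teschl}.

\begin{proposition}\label{prop:floq}
The measure $\mu_0$ is ac on $\Sigma$. There is an open set $\cB\subset\Sigma$, with $\Sigma\setminus\cB$ finite, across which all $g_v$ continue analytically, with $\Im g_v>0$ on $\cB$. The multiplier $\zeta:=\prod_{n=0}^{\tau-1}Kg_n^2$ satisfies $|\zeta|<1$ on $\C^+$, and $|\zeta|=1$, $\zeta\ne1$, $\zeta'\ne0$ on $\cB$.
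\end{proposition}

For a radial solution of \eqref{eq:rec} at $\lambda=0$ and $z=E\in\cB$, the value at the root is a real M\"obius function of the value in generation $\tau$. This map fixes $g_0(E)$ and has derivative $\zeta(E)$ there. It is thus a hyperbolic rotation about $g_0(E)$, and for almost every $E$ its angle is an irrational multiple of $\pi$.

We make two reductions. First, we translate $U$ by $\theta$ generations, where $\theta$ is uniform in $\Z/\tau\Z$ and independent of $V$. The average over $\theta$ is included in $\E$, so that the pair $(U,V)$ is stationary. The original statements follow by restriction to $\theta=0$. Second, we assume $\E V_0=0$. This shifts the energy by $\lambda\E V_0$, which is harmless because the proofs are carried out on arbitrary compact intervals in $\cB$.

\subsection{Outline of the proof}

As in \cite{ASW}, the starting point is that a Lyapunov exponent controls the ratios $u_x/u_y$ between siblings. Under weak correlation it follows that $u_x$ is nearly non-random. This step is not available here, and by Proposition~\ref{prop:ex} its conclusion is false in general.

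We use instead the \emph{size} of the Lyapunov exponent. Its integral over energy is $O(\lambda^2)$, so $\log(u_x/u_y)$ is $O(\lambda)$ in mean square. This remains true if the potential is resampled in finitely many generations. To first order, the resampling changes $\log(u_x/u_y)$ by $-2\lambda(a\Re\Gamma_x+b)$, with $a\ne0$ thanks to {\bf B3}. So in any limit as $\lambda\to0$ the variable $\Re\Gamma_x$ is square integrable. The limiting law is also invariant under hyperbolic rotations. A part of it on the real axis would therefore be a Cauchy law, which is not square integrable.

The formula for the first-order change and the rotation invariance both require that siblings have the same limiting $\Gamma$, not just the same imaginary part. We prove this by induction over the resampled generations, using a mean value property which the limit inherits from analyticity in $z$.

\section{The Lyapunov exponent at weak disorder}

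In this section and the next we assume only {\bf B1}, $\E|V_0|<\infty$ and $\E V_0=0$. Following \cite{ASW}, define the harmonic function
\[
\gamma_\lambda(z):=-\E\log\big(\sqrt K\,|\Gamma_0(\lambda,z)|\big).
\]
Let $m(\lambda):=\E\min\{\lambda^2V_0^2,|\lambda V_0|\}$. Then $m(\lambda)=o(|\lambda|)$, and $m(\lambda)=O(\lambda^2)$ under {\bf B2}. The next bound is a local substitute for a sum rule of Killip--Simon type \cite{KS}.

\begin{theorem}\label{thm:lyap}
For every compact interval $I\subset\cB$ there is $C$ such that, for all $\lambda$, all $E\in I$ and $0<\eta\le2$,
\begin{equation}\label{eq:poly}
|\gamma_\lambda(E+i\eta)-\gamma_0(E+i\eta)|\le C\eta^{-8}m(\lambda).
\end{equation}
Moreover,
\begin{equation}\label{eq:lyap}
\int_I\gamma_\lambda(E+i\eta)\,dE\le C\big(m(\lambda)+\eta\big).
\end{equation}
\end{theorem}

The passage from the first bound to the second uses a standard fact.

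\begin{lemma}\label{lem:harm}
Let $\varphi\in C_c^\infty(\R)$. Let $h$ be harmonic on $\C^+$, with $|h(E+i\eta)|\le\eta^{-p}$ for $E\in\operatorname{supp}\varphi$ and $\eta\le2$. Then $k(\eta):=\int\varphi(E)h(E+i\eta)\,dE$ satisfies $|k|+|k'|\le C_{\varphi,p}$ on $(0,2]$.
\end{lemma}

\begin{proof}
One has $k^{(2j)}=(-1)^j\int\varphi^{(2j)}h\,dE=O(\eta^{-p})$ for every $j$. By interpolation, the odd derivatives are bounded on $[1,2]$ as well. Take $2j\ge p+2$ and integrate repeatedly from $\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
Fix $\theta$. Let $G_\lambda=(H_\lambda-z)^{-1}$, $\psi=G_0\delta_0$ and $W=\lambda V$, and let $(\cdot,\cdot)$ be the bilinear pairing on $\ell^2(\T)$. Then
\[
g_0-\Gamma_0=(\psi,\mathcal T\psi),\qquad \mathcal T:=(H_0-z)-(H_0-z)G_\lambda(H_0-z).
\]
The operator $\mathcal T$ is symmetric for this pairing, and $\|\mathcal T\|\le C/\eta$. Let $\chi$ be the restriction of $\psi$ to $\{|W|\le1\}$. We have
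\[
\mathcal T\chi=(H_0-z)G_\lambda W\chi=W\chi-WG_\lambda W\chi .
\]
Splitting $\psi=\chi+(\psi-\chi)$, we obtain
\[
|\Gamma_0-g_0+(\chi,W\chi)|\le\frac C\eta\,Y,\qquad Y:=\sum_w\min\{W_w^2,1\}\,|\psi_w|^2 .
\]
Here $Y\le\eta^{-2}$, $\E Y\le\eta^{-2}m(\lambda)$ and $|(\chi,W\chi)|^2\le\eta^{-2}Y$. Since $\E W_w=0$, also $|\E(\chi,W\chi)|\le\eta^{-2}m(\lambda)$. The same applies to every subtree, so
\[
|\E(\Gamma_v-g_v)|+\E|\Gamma_v-g_v|^2\le C\eta^{-6}m(\lambda).
\]
Now $\Gamma_0^{-1}=g_0^{-1}+t$ with $t=\lambda V_0-\sum_{c\in\cN_0^+}(\Gamma_c-g_c)$. Both inverses have imaginary part at most $-\eta$. Hence
\[
\big|\log\Gamma_0^{-1}-\log g_0^{-1}-g_0t\big|\le C\eta^{-2}\min\{|t|^2,|t|\},
\]
and taking expectations gives \eqref{eq:poly}.

Choose $\varphi\in C_c^\infty(\cB)$ with $\varphi\ge1_I$. By Lemma~\ref{lem:harm}, $\int\varphi\,(\gamma_\lambda-\gamma_0)\,dE\le Cm(\lambda)$. On the support of $\varphi$ we have $\gamma_0=-\frac1{2\tau}\log|\zeta|=O(\eta)$. Since $\gamma_\lambda\ge0$ by \eqref{eq:EJ} below, \eqref{eq:lyap} follows.
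\end{proof}

\section{Fluctuation bounds}

The second relation in \eqref{eq:rec} can be written as
\begin{equation}\label{eq:J}
\begin{gathered}
\log u_v=\log\big(K|\Gamma_v|^2\big)+\frac1K\sum_{c\in\cN_v^+}\log u_c+J_v,\\
J_v:=\log\frac{\eta+\sum_cu_c}{K}-\frac1K\sum_c\log u_c .
\end{gathered}
\end{equation}
All terms are integrable, since $\eta|\Gamma_v|^2\le u_v\le|\Gamma_v|\le\eta^{-1}$ and $|\Gamma_v|^{-1}\le C_z+|\lambda V_v|$. For $c,\tilde c\in\cN_v^+$ let $\ell_{c\tilde c}:=\log(u_c/u_{\tilde c})$. Stationarity and the concavity of the logarithm give
\begin{equation}\label{eq:EJ}
\E J_v=2\gamma_\lambda,\qquad J_v\ge\frac2K\log\cosh\frac{\ell_{c\tilde c}}2\ge C^{-1}\min\{\ell_{c\tilde c}^2,1\}.
\end{equation}
This much is the mechanism of \cite{ASW}. We apply it to two potentials at once.

\begin{definition}
A \emph{resampling of depth $L$} is a potential $V'$ such that, given $\cF_L$, the potentials $V$ and $V'$ are independent and identically distributed. In particular, $\Delta:=V-V'$ vanishes at all $w$ with $|w|\ge L$.
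\end{definition}

We enlarge $\Omega$ so that it carries, for each $L$, an infinite sequence of resamplings which together with $V$ are conditionally independent given $\cF_L$. All of them are independent of $\theta$. A point $\omega\in\Omega$ now consists of $\theta$, $V$ and these countably many resamplings.

\begin{lemma}\label{lem:resample}
Under {\bf B3}, almost surely one of the resamplings has $D_n(\Delta)\ne0$ for some $n$.
\end{lemma}

\begin{proof}
By reverse martingale convergence, $\Var(\arctan D_n\,|\,\cF_L)\to\Var(\arctan D_n\,|\,\cF_\infty)$ almost surely. So almost surely there are $n$ and $L$ for which the conditional law of $D_n$ given $\cF_L$ is not a point mass. Infinitely many independent samples of such a law do not all coincide.
\end{proof}

Quantities belonging to $V'$ carry a prime. For a resampling of depth $L$ define
\begin{equation}
F_v:=\sum_{w\in\T_v,\ |w|<L}K^{|v|-|w|}\log\frac{\Gamma_w}{\Gamma_w'} ,
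\end{equation}
with the principal branch of the logarithm. This function is analytic in $z\in\C^+$, and $|\Im F_v|\le\pi L$.

\begin{theorem}\label{thm:fluct}
For every resampling and all siblings $c,\tilde c$,
\begin{equation}\label{eq:compare}
\big|\ell_{c\tilde c}-\ell'_{c\tilde c}-2\Re(F_c-F_{\tilde c})\big|\le\sum_{|w|<L}(J_w+J_w').
\end{equation}
For compact intervals $I\subset\cB$ and $0\le\eta\le1$,
\begin{equation}\label{eq:fluct}
\E\int_I\min\big\{[\Re(F_c-F_{\tilde c})(E+i\eta)]^2,1\big\}\,dE\le C_{I,L}\big(m(\lambda)+\eta\big).
\end{equation}
\end{theorem}

\begin{proof}
Iterate \eqref{eq:J} down to generation $L$, where $u_w=u_w'$, and subtract the two results:
\[
\log\frac{u_v}{u_v'}=2\Re F_v+\sum_{w\in\T_v,\ |w|<L}K^{|v|-|w|}(J_w-J_w').
\]
This gives \eqref{eq:compare}. By \eqref{eq:EJ}, the integrand in \eqref{eq:fluct} is then at most $C\sum_{|w|<L}(J_w+J_w')$. As $V'$ has the law of $V$, the bound follows from \eqref{eq:lyap}. The case $\eta=0$ follows by Fatou's lemma.
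\end{proof}

\section{Distributional limits of the forward resolvents}\label{sec:lim}

Assume {\bf B1}--{\bf B3}. Fix a compact interval $I\subset\cB$ and a sequence $0\ne\lambda_j\to0$. Choose $0<\eta_j\le|\lambda_j|^3$ so small that, for each $v$,
\begin{equation}\label{eq:eta}
\Gamma_v(\lambda_j,E+i\eta_j)-\Gamma_v(\lambda_j,E+i0)\to0\quad\text{in measure on }I\times\Omega .
\end{equation}
Write $\Gamma^j:=(\Gamma_v(\lambda_j,E+i\eta_j))_{v\in\T}$. Kolmogorov's bound $\int_I|\Gamma_v|^{1/2}dE\le C_I$, which is uniform in $\eta$ and in the potential \cite[Prop.~B.1]{ASW}, shows that these variables are tight. Along a subsequence, the law of $(E,\omega,\Gamma^j)$ therefore converges to a measure
\[
dE\ \P(d\omega)\ \nu^{E,\omega}(d\Gamma),
\]
where $\nu=\nu^{E,\omega}$ is a probability measure on $(\C^+\cup\R)^\T$. Since the marginal of $(E,\omega)$ is fixed, bounded test functions need only be measurable in $(E,\omega)$ and continuous in $\Gamma$. In the limit, the law of $(U,\Gamma)$ given $E$ is stationary.

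\begin{theorem}\label{thm:lim}
Every such limit has the following properties.
\begin{enumerate}
\item For almost every $(E,\omega)$, the function $\Gamma$ is $\nu$-almost surely radial, $\Re\Gamma_x\in L^2(\nu)$, and $\int\Gamma_x\,d\nu=g_x(E)$.
\item For almost every $(E,\theta)$, the conditional law of $\Gamma_0$ is invariant under all hyperbolic rotations about $g_0(E)$ and gives no mass to $\R$. The mean of $u_0$ under this law is $\Im g_0(E)$.
\end{enumerate}
\end{theorem}

We begin with the properties which do not use {\bf B3}. The third says that $\nu$ behaves as a Jensen measure for the point $g(E)$, in the sense of \cite{Gam}. It is related to the stability of value distributions of Herglotz functions \cite{BP}.

\begin{lemma}\label{lem:basic}
Each of the following holds for almost every $(E,\omega)$.
\begin{enumerate}
\item $\nu$-almost surely, $\big(U_v-E-\sum_{c\in\cN_v^+}\Gamma_c\big)\Gamma_v=1$ for all $v$.
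\item $\nu$-almost surely, $u_c=u_{\tilde c}$ for all siblings $c,\tilde c$.
\item $\int f\,d\nu\ge f(g(E))$, for any given function $f$ of finitely many coordinates which is continuous, bounded above, and plurisubharmonic in the product of the open half-planes.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:rec} and tightness. The second holds because $\ell_{c\tilde c}\to0$ in measure, by \eqref{eq:EJ} and \eqref{eq:lyap}.

For the third we may assume $f\le0$. The function $z\mapsto f(\Gamma(\lambda_j,z+i\eta_j))$ is subharmonic and non-positive. With the Poisson kernel $\mathcal P_t$, it follows that
\[
f\big(\Gamma(\lambda_j,E+it+i\eta_j)\big)\le\int_I\mathcal P_t(E-E')\,f\big(\Gamma^j(E')\big)\,dE' .
\]
Multiply by $\varphi(E)\chi(\omega)$, where $\varphi\ge0$ is continuous with support in $I$ and $\chi\ge0$ is bounded, and integrate. As $j\to\infty$, strong resolvent convergence gives
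\[
\E\Big[\chi\int\varphi(E)f(g(E+it))\,dE\Big]\le\E\Big[\chi\int_I(\mathcal P_t*\varphi)(E)\int f\,d\nu\;dE\Big].
\]
Let $t\downarrow0$, using Fatou's lemma on the right. Since $\varphi$ and $\chi$ are arbitrary, the assertion follows.
\end{proof}

Only countably many $f$ will be used. The choice $f=-u_v$ shows that $u_v\in L^1(\nu)$. For bounded holomorphic $f$, continuous up to the real axis, the lemma gives $\int f\,d\nu=f(g)$.

\begin{lemma}\label{lem:sib}
The following holds for almost every $(E,\omega)$. Let $c,\tilde c$ be siblings and let $a,\tilde a$ be real numbers, not both zero, with $\Re(a\Gamma_c-\tilde a\Gamma_{\tilde c})\in L^2(\nu)$. Then $\Gamma_c=\Gamma_{\tilde c}$ $\nu$-almost surely. If $a\ne\tilde a$, then also $\Re\Gamma_c\in L^2(\nu)$ and $\int\Gamma_c\,d\nu=g_c$.
\end{lemma}

\begin{proof}
Let $w_n:=(1-i\Gamma_c/n)^{-1}(1-i\Gamma_{\tilde c}/n)^{-1}$. Then $|w_n|\le1$, $w_n\to1$, and the holomorphic functions $\Gamma_cw_n$ and $\Gamma_{\tilde c}w_n$ are bounded. By Lemma~\ref{lem:basic}, $Z:=\Gamma_c-\Gamma_{\tilde c}$ is real $\nu$-almost surely.

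If $a=\tilde a$, then $Z\in L^2(\nu)$, and $\int Z^2d\nu=\lim_n\int(Zw_n)^2d\nu=0$ because $g_c=g_{\tilde c}$.

If $a\ne\tilde a$, the function $R:=a\Gamma_c-\tilde a\Gamma_{\tilde c}$ is integrable, and
\[
\int R\,d\nu=\lim_n\int Rw_n\,d\nu=(a-\tilde a)g_c .
\]
Taking imaginary parts gives $\int u_c\,d\nu=\int u_{\tilde c}\,d\nu=\Im g_c$. Consider
\[
h(s+it):=|t|-1+\Re\frac1{1+|t|-is}.
\]
This function is even in $t$ and harmonic for $t\ne0$, and $\partial_th(s+i0)=1-\Re(1-is)^{-2}\ge0$. It is therefore subharmonic on $\C$. Since $h\le|t|$, Lemma~\ref{lem:basic} applies to $f=h(Z)-u_c-u_{\tilde c}$ and yields $\int h(Z)\,d\nu\ge h(0)=0$. But $h(s)=-s^2/(1+s^2)$ for real $s$, so $Z=0$. Then $R=(a-\tilde a)\Gamma_c$, which gives the remaining assertions.
\end{proof}

We next linearize $F_v$. For a resampling of depth $L$ put $\dot\Gamma_v=\Phi_v=0$ if $|v|\ge L$, and otherwise
\begin{equation}\label{eq:lin}
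\dot\Gamma_v:=\Gamma_v^2\Big(-\Delta_v+\sum_{c\in\cN_v^+}\dot\Gamma_c\Big),\qquad
\Phi_v:=\frac{\dot\Gamma_v}{\Gamma_v}+\frac1K\sum_{c\in\cN_v^+}\Phi_c .
\end{equation}
These are polynomials in $\Gamma$. The recursion \eqref{eq:rec} gives the exact relation
\[
\Gamma_v-\Gamma_v'=\Gamma_v\Gamma_v'\Big(-\lambda\Delta_v+\sum_c(\Gamma_c-\Gamma_c')\Big).
\]
Along our sequence, $\Gamma_v$, $\Gamma'_v$ and their inverses are tight. Induction from generation $L$ thus shows that
\begin{equation}\label{eq:Flin}
F_v/\lambda_j-\Phi_v(\Gamma^j)\to0\quad\text{in measure.}
\end{equation}
Divide \eqref{eq:fluct} by $\lambda_j^2$ and use Fatou's lemma. For almost every $(E,\omega)$, all resamplings and all siblings, we get
\begin{equation}\label{eq:L2}
\Re(\Phi_c-\Phi_{\tilde c})\in L^2(\nu).
\end{equation}

To evaluate $\Phi_v$, let $e_1,e_2$ be the standard basis of $\C^2$ and define
\[
\vec\Gamma_v:=\begin{pmatrix}\Gamma_v\\1\end{pmatrix},\qquad
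M_v:=\frac1{\sqrt K}\begin{pmatrix}U_v-z&-1\\K&0\end{pmatrix},\qquad
Q_v:=\Delta_v\,e_1e_1^{\sf T}+M_v^{\sf T}\bar Q_vM_v .
\]
Here $\bar Q_v:=K^{-1}\sum_{c\in\cN_v^+}Q_c$, and $Q_v:=0$ for $|v|\ge L$. Indexing $M$ by the generation, we have
\begin{equation}\label{eq:Q}
Q_v=\sum_nA_n(v;\Delta)\,p_np_n^{\sf T},\qquad p_n^{\sf T}:=e_1^{\sf T}M_{|v|+n-1}\cdots M_{|v|}.
\end{equation}
The entries of $p_n$ are real polynomials in $z$, and the first entry $P_n$ has degree exactly $n$.

\begin{lemma}\label{lem:alg}
Let $\Gamma$ solve \eqref{eq:rec} with $\lambda=0$, and suppose that
\begin{equation}\label{eq:form}
\dot\Gamma_w=-\vec\Gamma_w^{\sf T}Q_w\vec\Gamma_w,\qquad\Phi_w=-e_1^{\sf T}Q_w\vec\Gamma_w
\end{equation}
for all children $w$ of $v$. If these children have equal values of $\Gamma$, or if $Q_w=0$ for all of them, then \eqref{eq:form} holds for $w=v$.
\end{lemma}

\begin{proof}
The second case is immediate from \eqref{eq:lin}. In the first, the recursion reads $M_v\vec\Gamma_v=\sqrt K\,\Gamma_v\vec\Gamma_c$ for any child $c$. This gives the formula for $\dot\Gamma_v$, and hence
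\[
\Phi_v=-e_1^{\sf T}Q_v\vec\Gamma_v-\Gamma_v^{-1}e_2^{\sf T}Q_v\vec\Gamma_v-e_1^{\sf T}\bar Q_v\vec\Gamma_c .
\]
The last two terms cancel, because $M_ve_2=-K^{-1/2}e_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
1. Let $a_v$ be the upper left entry of $Q_v$. By \eqref{eq:Q} it is a non-zero polynomial in the energy unless $Q_v$ vanishes identically. After discarding a null set of $(E,\omega)$, we may thus assume for all resamplings and all $v$ that $a_v(E)=0$ implies $Q_v=0$.

Fix a resampling. We claim that \eqref{eq:form} holds $\nu$-almost surely at every vertex. This is trivial from generation $L$ on. Suppose it holds for the children of $v$. If some child $c$ has $Q_c\ne0$, then $a_c\ne0$, and \eqref{eq:L2} says that $\Re(a_c\Gamma_c-a_{\tilde c}\Gamma_{\tilde c})\in L^2(\nu)$ for each sibling $\tilde c$. By Lemma~\ref{lem:sib}, all children of $v$ then have the same $\Gamma$. In either case Lemma~\ref{lem:alg} applies, and the claim follows by induction.

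From now on let $p_n$ and $P_n$ refer to $|v|=1$, and put
\begin{equation}\label{eq:ab}
(a,b):=e_1^{\sf T}(Q_x-Q_y),\qquad\text{so that}\quad a=a_x-a_y=\sum_nD_n(\Delta)P_n^2 .
\end{equation}
By Lemma~\ref{lem:resample}, for almost every $(E,\omega)$ some resampling has $a\ne0$. Lemma~\ref{lem:sib} then gives $\Gamma_x=\Gamma_y$, $\Re\Gamma_x\in L^2(\nu)$ and $\int\Gamma_x\,d\nu=g_x$. For every resampling we therefore have, $\nu$-almost surely,
\begin{equation}\label{eq:Phi}
\Phi_x-\Phi_y=-(a\Gamma_x+b).
\end{equation}
By stationarity all siblings have equal values. The recursion becomes $K\Gamma_c=U_v-E-\Gamma_v^{-1}$, so $\Gamma$ is radial.

2. By stationarity, the mean of $u_0$ given $(E,\theta)$ is $\Im g_0$, and the value in generation $\tau$ has the same conditional law as $\Gamma_0$. That law is thus invariant under an irrational rotation about $g_0$, hence under all rotations. It is a mixture of uniform measures on hyperbolic circles centered at $g_0$ and of a measure on $\R$, of total mass $p$, say. On each circle the mean of the harmonic function $\Im\Gamma_0$ is $\Im g_0$. So $\Im g_0=(1-p)\Im g_0$, and $p=0$.
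\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By strong resolvent convergence, $\mu_\lambda\to\mu_0$ weakly for every $\omega$. The part of $\Sigma$ outside finitely many compact intervals in $\cB$ can be enclosed in a closed set of arbitrarily small $(\cL+\E\mu_0)$-measure. It therefore suffices to work on one compact interval $I\subset\cB$, and along a subsequence as in Section~\ref{sec:lim}. By \eqref{eq:eta}, $\pi\rho_{\lambda_j}$ converges in law to $u_0$.

1. By Theorem~\ref{thm:lim}, $u_0>0$ almost surely in the limit. Hence $\E\,\cL\{E\in I:\rho_{\lambda_j}\le\varepsilon_j\}\to0$ for every sequence $\varepsilon_j\to0$. This is equivalent to \eqref{eq:main1}.

2. Weak convergence, Theorem~\ref{thm:lim} and Fatou's lemma give
\[
\limsup_j\E\,\mu_{\lambda_j}(I)\le\E\,\mu_0(I)=\frac1\pi\,\E\int_I\int u_0\,d\nu\,dE\le\liminf_j\E\int_I\rho_{\lambda_j}\,dE .
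\]
So the singular weight tends to zero. The non-negative variables $\rho_{\lambda_j}$ converge in law together with their means, so they are uniformly integrable. Testing against products $\varphi(E)\chi(\omega)$ with continuous $\varphi$ identifies every weak accumulation point in $L^1$ as $\rho_0$.

3. Let $\varphi\ge0$ be smooth with support in $I$. Put $c_K:=\frac{K-1}{4K}$ and
\begin{equation}\label{eq:X}
X:=\sum_nD_n\,\frac{\Im\psi_n^2}{\Im g_x},\qquad\psi_n:=p_n^{\sf T}\vec g_x=K^{n/2}g_1\cdots g_{n+1}.
\end{equation}
In Appendix~\ref{app:second} we show that the series converges in $L^2(I\times\Omega)$, and that the variance condition implies
\begin{equation}\label{eq:second}
\lim_j\lambda_j^{-2}\int\varphi\;\E J_0\,dE=c_K\int\varphi\;\E X^2\,dE .
\end{equation}

We bound the left side from below. Fix a resampling of depth $L$, write $\ell=\ell_{xy}$, and let $[t]_N$ be the truncation of $t$ to $[-N,N]$. The function $\log(K^{-1}\sum_ce^{t_c})-K^{-1}\sum_ct_c$ is bounded away from zero outside each uniform neighborhood of the diagonal. At the diagonal its leading term is $(2K^2)^{-1}\sum_{\{c,\tilde c\}}(t_c-t_{\tilde c})^2$. Since $\ell$ and $\ell'$ are conditionally iid, for fixed $N$ we get
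\[
\lambda_j^{-2}\,\E J_0\ge(c_K-o(1))\,\E[\ell/\lambda_j]_N^2\ge\frac{c_K-o(1)}2\,\E\big([\ell/\lambda_j]_N-[\ell'/\lambda_j]_N\big)^2 .
\]
For large $j$, the truncation is active on a subset of $I\times\Omega$ of measure $O(N^{-2})$. Also $J_w/\lambda_j\to0$ in measure. So by \eqref{eq:compare}, \eqref{eq:Flin} and \eqref{eq:Phi}, $(\ell-\ell')/\lambda_j$ converges in law, jointly with $E$, to $-2(a\Re\Gamma_x+b)$. Let $j\to\infty$ and then $N\to\infty$. With $s:=\int(\Re\Gamma_x-\Re g_x)^2d\nu$, Theorem~\ref{thm:lim} yields
\[
\int\varphi\;\E X^2\,dE\ge2\int\varphi\;\E\big[(a\Re g_x+b)^2+a^2s\big]\,dE .
\]
By \eqref{eq:Q}, $2(a\Re g_x+b)=X-X'$. With $\theta$ included in the conditioning, $\frac12\E(X-X')^2=\E X^2-\E\big[\E[X|\cF_L]^2\big]$. Therefore
\begin{equation}\label{eq:tail}
2\int\varphi\;\E[a^2s]\,dE\le\int\varphi\;\E\big[\E[X|\cF_L]^2\big]\,dE .
\end{equation}
The right side tends to zero as $L\to\infty$, since the tail is trivial and $\E D_n=0$.

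The left side is non-decreasing in $L$. To see this, note that the values of $\Gamma^j$ in generation $L$ depend only on $E$, $\theta$ and $\cF_L$. The same is then true of their $\nu$-law, and by the recursion of $s$. This holds for every $L$. For $L'\ge L$ put $Y:=\sum_{n\le L'}D_nP_n^2$. Then $\E[a^2s]$ equals $2\E[s\Var(Y|\cF_L)]$ at depth $L$, and $2\E[s\Var(Y|\cF_{L'})]$ at depth $L'$. The latter is the larger one, because $\cF_{L'}\subset\cF_L$.

Hence the left side of \eqref{eq:tail} vanishes for all resamplings. Some resampling has $a\ne0$, so $s=0$ almost everywhere. A rotation invariant law with constant real part is concentrated at the center. Thus $\rho_{\lambda_j}\to\rho_0$ in measure, and by uniform integrability in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We may assume $\bar I\subset\cB$. Suppose that along a sequence $\lambda_j\to0$ the events $\{\Sigma_{\rm ac}(\lambda_j)\cap I=\emptyset\}$ have probability bounded below. Write $F:=F_x-F_y$. By \eqref{eq:fluct} and $m(\lambda)=o(|\lambda|)$, we may pass to a subsequence along which, almost surely and for every resampling,
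\begin{equation}\label{eq:small}
\int_I\min\{[\Re F(E+i0)]^2,1\}\,dE=o(|\lambda_j|).
\end{equation}
With positive probability, infinitely many of the events occur. Fix such an $\omega$ and keep only those $j$. By Lemma~\ref{lem:resample} we may also fix a resampling, of depth $L$ say, for which the polynomial $a$ in \eqref{eq:ab} is non-zero.

Almost everywhere on $I$ we have $u_0(E+i0)=0$. By \eqref{eq:rec}, all $\Gamma_w$ and $\Gamma_w'$ are then real. Hence $\Im F(E+i0)\in\pi N^{-1}\Z$, where $N:=K^L$. Consider
\[
\Psi(\xi):=N^{-1}\sinh(N\xi)\,e^{-\xi^2}\qquad\text{on the strip }|\Im\xi|\le2\pi L .
\]
It satisfies $|\Psi(\xi)|\le C\min\{|\xi|,1\}$ and $\Psi'(0)=1$. For $t\in\pi N^{-1}\Z$,
\[
|\Im\Psi(r+it)|=N^{-1}e^{t^2-r^2}|\sinh(Nr)\sin(2rt)|\le C\min\{r^2,1\}.
\]
Let $h_j:=\lambda_j^{-1}\Im\Psi(F)$. By \eqref{eq:small}, $\int\varphi(E)h_j(E+i0)\,dE\to0$ for all $\varphi\in C_c^\infty(I)$.

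On the other hand, the resolvent identity gives $|\Gamma_w^{-1}-\Gamma_w'^{-1}|\le C|\lambda_j|\eta^{-2}$, so $|h_j|\le C\eta^{-3}$ for $\eta\le2$. For fixed $z\in\C^+$, $F/\lambda_j$ converges to $\Phi_x(g)-\Phi_y(g)$. As $g$ is radial, this equals $-(ag_x+b)$ by Lemma~\ref{lem:alg}. By Lemma~\ref{lem:harm} the limits $j\to\infty$ and $\eta\downarrow0$ may be interchanged, and so
\[
\int\varphi(E)\,a(E)\,\Im g_x(E)\,dE=0\qquad\text{for all }\varphi\in C_c^\infty(I).
\]
This is impossible, since $a$ is a non-zero polynomial and $\Im g_x>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part~2 follows from Theorems~\ref{thm:main} and~\ref{thm:first}, since {\bf B3} holds. For radial $V$, the ac spectrum is, up to scaling, that of a one-dimensional operator with potential $K^{-1/2}(U+\lambda V)$ \cite[Prop.~A.1]{ASW}. With the random phase $\theta$ this potential is ergodic. By Kotani's theorem \cite{Kot,Sim,PF}, an ergodic log-integrable potential with ac spectrum is measurable with respect to its own tail. Here this would make $V$ a function of $\theta$, and hence constant.
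\end{proof}

\section{Discussion}

We list what the above leaves open.

\medskip\noindent
1. \emph{Moments between one and two.} The first moment is the sharp power for the survival of ac spectrum. We do not know whether it also implies $\cL[\Sigma\setminus\Sigma_{\rm ac}(\lambda)]\to0$. Our proof of that statement uses the second moment.

\medskip\noindent
2. \emph{Deterministic potentials.} By Proposition~\ref{prop:ex}, both \eqref{eq:main1} and the weak convergence of $\rho_\lambda$ can fail if {\bf B3} is weakened to the assumption that $V$ is not radial. The example does not decide whether the set $\Sigma_{\rm ac}(\lambda)$ still fills $\Sigma$, with a density which is small at most energies.

\medskip\noindent
3. \emph{Purity.} Theorem~\ref{thm:main} shows that the singular weight in $\Sigma$ tends to zero, but not that it vanishes for small $\lambda$.

\appendix

\section{The Lyapunov exponent to second order}\label{app:second}

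Here we prove \eqref{eq:second}, assuming {\bf B1}, {\bf B2}, $\E V_0=0$ and $\E A_n(0)^2\to0$.

\medskip\noindent\emph{A Bessel inequality.}
For small $\eta\ge0$ and any sequence $(t_n)$,
\begin{equation}\label{eq:bessel}
\int_I\Big|\sum_nt_n\psi_n(E+i\eta)^2\Big|^2dE\le C\sum_n|t_n|^2e^{-c\eta n}.
\end{equation}
Indeed, $\psi_{n+\tau}^2=\zeta\psi_n^2$, so it suffices to treat a power series in $\zeta$. For $\eta=0$, use Parseval's identity in the variable $\arg\zeta$. For $\eta>0$, apply the mean value inequality on discs of radius $\eta/2$ and change variables to $\zeta$. By Proposition~\ref{prop:floq}, this bounds the left side by $C\eta^{-1}$ times an area integral over an annulus $e^{-C\eta}\le|\zeta|\le e^{-c\eta}$. There Parseval's identity applies again.

By \eqref{eq:Dsum} and \eqref{eq:bessel}, the series \eqref{eq:X} converges in $L^2(I\times\Omega)$, and $X(\cdot+i\eta)\to X$ in that space.

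\medskip\noindent\emph{Expansion at fixed $z$.}
Since $\E\|VG_0\delta_0\|^2<\infty$, the resolvent identity and dominated convergence give
\[
\Gamma_v=g_v+\lambda\Gamma_v^{(1)}+\lambda^2\Gamma_v^{(2)}+o(\lambda^2)\ \text{ in }L^1(\P),\qquad
(\Gamma_v-g_v)/\lambda\to\Gamma_v^{(1)}\ \text{ in }L^2(\P).
\]
Here $\Gamma_x^{(1)}=-\sum_nA_n(x)\psi_n^2$, which has mean zero given $\theta$. By \eqref{eq:rec},
\[
\Gamma_v^{(2)}=g_v^2\sum_{c\in\cN_v^+}\Gamma_c^{(2)}+\big(\Gamma_v^{(1)}\big)^2/g_v .
\]
Take expectations at fixed $\theta$ and iterate $\tau$ times. Since $\zeta\ne1$ on $I$, this gives $|\E[\Gamma_v^{(2)}|\theta]|\le C\,\E|\Gamma_x^{(1)}|^2$, uniformly for $z$ near $I$.

At fixed $z$, \eqref{eq:rec} expresses $J_0$ as a function of $(\lambda V_c)_{|c|=1}$ and $(\Gamma_w)_{|w|=2}$ with bounded first and second derivatives. So $2\gamma_\lambda=\E J_0$ may be expanded to second order under the expectation, and the first-order term vanishes. To compute the second-order term, split off $\log(1+\eta/\sum_cu_c)$ from $J_0$. The derivatives of this part at $\Gamma=g$ are $O(\eta)$. The rest of $J_0$ contributes $c_K\E X(z)^2$, because $\ell_{xy}=-\lambda X(z)+o(\lambda)$. Thus
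\[
\lim_{\lambda\to0}\frac{2(\gamma_\lambda-\gamma_0)(z)}{\lambda^2}=c_K\,\E X(z)^2+O\big(\eta\,\E|\Gamma_x^{(1)}(z)|^2\big).
\]
By \eqref{eq:bessel}, the integral of the error term over $I$ is at most $C\eta\sum_ne^{-c\eta n}\,\E A_n(0)^2$. This tends to zero as $\eta\downarrow0$.

\medskip\noindent\emph{Conclusion.}
By \eqref{eq:poly} and Lemma~\ref{lem:harm}, $\lambda^{-2}\int\varphi\,(\gamma_\lambda-\gamma_0)(E+i\eta)\,dE$ is Lipschitz in $\eta$, uniformly in $\lambda$. Since $\gamma_0(E+i\eta_j)=O(\eta_j)=o(\lambda_j^2)$, \eqref{eq:second} follows. \qed

\section{Three examples}\label{app:ex}

We prove Proposition~\ref{prop:ex}. Here $K=2$ and $U=0$, and we write $g=g_v$. Let $\epsilon_v=\pm1$ be fair signs which are opposite for siblings and otherwise independent. Let $(s_n)$ be a further independent sequence of iid fair signs. In the first two examples different generations are independent, so the tail is trivial.

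\subsection{Infinite first moment}

Let $V_v=2C_{|v|}+\epsilon_v$, with independent standard Cauchy variables $C_n$. By symmetry we may take $\lambda>0$. The sum $S_n$ of $\Gamma$ over a pair of siblings in generation $n$ is the same for all such pairs. With $\xi_n:=z+S_{n+1}-2\lambda C_n$,
\begin{equation}\label{eq:S}
S_n=\frac{-2\xi_n}{\xi_n^2-\lambda^2},\qquad\Im S_n=R(\xi_n)\Im\xi_n,\qquad R(\xi):=\frac{2(|\xi|^2+\lambda^2)}{|\xi^2-\lambda^2|^2}.
\end{equation}
For $\Im\xi\ge0$ we have $R(\xi)\le\tilde R(\xi):=2|\xi+i\lambda|^2/|\xi^2-\lambda^2|^2$, and $\log\tilde R$ is harmonic on $\C^+$. As in the Lloyd model \cite{Lloyd}, averaging over $C_1,C_2,\dots$ in turn replaces each $C_n$ by $-i$. Hence $\E\log\tilde R(\xi_1)=\log\tilde R(\hat\xi)$, where $\hat\xi=z+2i\lambda+\hat S$ is the value for $C\equiv0$ at the spectral parameter $z+2i\lambda$.

Let $t:=\Im\hat\xi$. Then $R(\hat\xi)=\Im\hat S/t\le1-2\lambda/t$, and $\tilde R(\hat\xi)/R(\hat\xi)\le1+2\lambda/t$. Moreover $t\le1+2\lambda+1/\lambda$ for $\eta\le1$. Therefore
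\[
\E\log\tilde R(\xi_1)\le\log(1-4\lambda^2/t^2)\le-c_\lambda<0 .
\]
Now $\log\tilde R(\xi_1)$ is, up to a constant, the real part of a linear combination of logarithms of Herglotz functions. These have bounded imaginary parts and integrable values at $z=i$, so they attain their boundary values in $L^1_{\rm loc}(dE\otimes\P)$. The bound thus holds at $E+i0$ for almost every $E$.

By the ergodic theorem, $\prod_{n\le N}R(\xi_n)\to0$ almost surely at such $E$. Since $\Im S_1=\Im S_{N+1}\prod_{n\le N}R(\xi_n)$ and the law of $S_{N+1}$ is fixed, $\Im S_1=0$. All forward resolvents, and with them all diagonal Green functions, are real at almost every energy. So there is no ac spectrum. \qed

\subsection{Failure of $L^1$-convergence}

Let $V_v=s_{|v|}+\epsilon_v$, and let $E$ range over a compact interval in $\cB$. The first formula in \eqref{eq:S} holds for the boundary values, with $\xi_n=E+S_{n+1}-\lambda s_n$. The map $S\mapsto-2/(E+S)$ is a rotation about $2g$. Let $f\ge0$ be smooth, compactly supported in $\C^+$, invariant under rotations about $2g$, and equal near $2g$ to the squared hyperbolic distance from it. Then
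\[
f(S_n)\ge f(S_{n+1}-\lambda s_n)-C\lambda^2\min\{1,|S_{n+1}-2g|+|\lambda|\}.
\]
Indeed, this is trivial if $S_{n+1}-\lambda s_n$ lies outside the support of $f$. Otherwise $S_n=-2/\xi_n+O(\lambda^2)$, and we use $\nabla f(2g)=0$.

Averaging over $s_n$ shows that $\E[f(S_n)-f(S_{n+1})\,|\,S_{n+1}]$ is at least $-C\lambda^2$ everywhere. For small $\lambda$ it is at least $c\lambda^2$ in a fixed neighborhood of $2g$. Its mean is zero, so $S_1$ lies outside that neighborhood with probability bounded below. The limiting law of $\Gamma_0$ in Theorem~\ref{thm:lim} is thus not concentrated at $g$. Being rotation invariant, it has non-constant imaginary part, and \eqref{eq:main3} fails. \qed

\subsection{A deterministic non-radial potential}

For $E=-2\sqrt2\cos k$ one has $P_n=\sin((n+1)k)/\sin k$. Choose a non-zero, smooth, even, $\pi$-periodic real function of mean zero which vanishes at $k=0$ and at all $k$ corresponding to $I$. Write it as $\sum_{n\ge0}d_n\cos(2(n+1)k)$. Then $d=(d_n)$ decays faster than any power, and
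\begin{equation}\label{eq:cancel}
\sum_nd_nP_n(E)^2=0\qquad\text{for }E\in I .
\end{equation}
Give the root a ray of fictitious ancestors with independent fair signs. Let $v^{(n)}$ be the $n$-th ancestor of $v$, with $v^{(0)}=v$, and put
\[
V_v:=s_{|v|}+\sum_{n\ge0}d_n\,\epsilon_{v^{(n)}} .
\]
This potential is bounded and stationary. It is never radial, since $D_n=2\epsilon_xd_n$. We shall show that for almost every $E\in I$ and every compact $\mathcal K\subset\C^+$,
\begin{equation}\label{eq:escape}
\lim_{\sigma\downarrow0}\,\limsup_{\lambda\to0}\ \P\big(\Gamma_0(\lambda,E+i\sigma\lambda^2)\in\mathcal K\big)=0 .
\end{equation}
This suffices. The function $4u_0/|\Gamma_0+i|^2=1-|(\Gamma_0-i)/(\Gamma_0+i)|^2$ is bounded and superharmonic in $z$, so it dominates the Poisson integral of its boundary values. By \eqref{eq:escape} these boundary values tend to zero in $L^1(I\times\Omega)$. Tightness of $\Gamma_0$ then gives $\rho_\lambda\to0$ in measure.

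Fix $E\in I$ such that $\zeta(E)$ is not a root of unity. Let $0<\sigma\le1$, $\eta=\sigma\lambda^2$ and $N=\lceil1/\eta\rceil$. We write $\dist$ for the hyperbolic distance.

\medskip\noindent\emph{Step 1: truncation.}
Set all $s_n$ and $\epsilon_v$ beyond generation $N$ equal to zero, and mark the resulting quantities with a tilde. The two potentials agree up to generation $N$. For the Green functions $G(w)=G(0,w)$ and each $n\le N$, summation by parts gives
\[
\tilde\Gamma_0-\Gamma_0=\sum_{|w|=n}\sum_{c\in\cN_w^+}\big(\tilde G(w)G(c)-G(w)\tilde G(c)\big).
\]
Sum over $n$ and use $\|G\|^2=u_0/\eta$. This yields $|\Gamma_0-\tilde\Gamma_0|\le2\sqrt{2u_0\tilde u_0}$, so $\dist(\Gamma_0,\tilde\Gamma_0)$ is bounded by an absolute constant. It suffices to prove \eqref{eq:escape} for $\tilde\Gamma_0$.

\medskip\noindent\emph{Step 2: reduction to a M\"obius recursion.}
Let $\mathcal R$ be the set of real sequences with $|r_i|\le\sum_{m\ge i}|d_m|$. It is bounded in $\ell^1$. On a subtree starting in generation $n\le N$, the signs at its root and at the ancestors of that root contribute a radial potential $r\in\mathcal R$. Let $h_n(r)$ be the forward resolvent of the subtree as a function of $r$, and let $h_n:=h_n(0)$. These depend only on $s_n,\dots,s_N$. With $r^+_i:=r_{i+1}$, for $n<N$,
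\[
h_n(r)=\big(\lambda s_n+\lambda r_0-z-h_{n+1}(r^++d)-h_{n+1}(r^+-d)\big)^{-1}.
\]
Suppose that $h_n,\dots,h_N$ lie in a fixed compact subset of $\C^+$, on which the constants in this step may depend. For small $\lambda$ we then have
\begin{equation}\label{eq:lip}
\dist\big(h_n(r),h_n(r')\big)\le C|\lambda|\,\|r-r'\|_1 .
\end{equation}
For $n=N$ this holds because the potential is a small radial $\ell^1$-perturbation of the free one; from that generation on, all forward resolvents are $g+O(\lambda)$. The bound propagates with the same constant. Indeed, addition is $1$-Lipschitz for the maximum of the hyperbolic distances, adding $z$ is a contraction, inversion is an isometry, and a real shift by $t$ moves a point $h$ by at most $|t|/\Im h$. In particular, all forward resolvents in the subtree lie in a fixed compact set, and those of siblings differ by $O(\lambda)$.

For $|t|\le1$, in terms of the Green function of the subtree,
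\[
\frac{d^2}{dt^2}h_n(td)=2\lambda^2\sum_{i,j}d_id_jT_{ij},\qquad T_{ij}:=\sum_{|v|=i,\ |w|=j}G(0,v)G(v,w)G(w,0).
\]
If $e$ is the last common ancestor of $v$ and $w$, the summand equals $G(0,e)^2G(e,e)\Pi(e,v)^2\Pi(e,w)^2$. Here $\Pi(e,v)$ is the product of the forward resolvents on the path from $e$ (excluded) to $v$. By \eqref{eq:rec} and compactness, $|G(e,e)|\le C$, and the sums of $|\Pi(e,v)|^2$ and of $|G(0,e)|^2$ over one generation are bounded. Hence $|T_{ij}|\le C(1+\min\{i,j\})$.

For fixed $i\le j$, $T_{ij}$ differs by $o(1)$ from its value for the free radial recursion, which is $P_i\,(p_i^{\sf T}\vec h_n)(p_j^{\sf T}\vec h_n)^2$. This is a real cubic polynomial in $h_n$ whose coefficient of $h_n^3$ is $P_i^2P_j^2$. By \eqref{eq:cancel} the cubic terms cancel in the sum. Therefore
\[
h_n(d)+h_n(-d)=2h_n+\lambda^2q(h_n)+o(\lambda^2),
\]
with a real polynomial $q$ of degree at most two. The vector field $q$ generates real M\"obius maps. So, as long as $h_{n+1},\dots,h_N$ remain in the compact set,
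\begin{equation}\label{eq:mob}
h_n=\mathcal M_\lambda\Big(h_{n+1}+\frac{i\eta-\lambda s_n}2\Big)+o(\lambda^2),
\end{equation}
where $\mathcal M_\lambda$ is a real M\"obius map which converges to $h\mapsto-1/(E+2h)$. For small $\lambda$ it is a rotation about a point $h_*$, and $h_*\to g$.

\medskip\noindent\emph{Step 3: escape.}
Let $Y(h):=\cosh\dist(h,h_*)$ and $f:=Y^{-1/2}+\sigma^{3/2}Y$. By \eqref{eq:mob}, the conditional mean of $f(h_n)-f(h_{n+1})$ is
\[
\lambda^2\big(\tfrac18\,\partial_{\Re h}^2f+\tfrac\sigma2\,\partial_{\Im h}f\big)(h_{n+1})+o(\lambda^2).
\]
The circles about $h_*$ are parametrized by the rotation angle $\phi$ through
\[
\frac{\Im h_*}{\Im h}=Y+\sqrt{Y^2-1}\,\cos\phi,\qquad\frac{\Re(h-h_*)}{\Im h}=\sqrt{Y^2-1}\,\sin\phi .
\]
The average of the above bracket over $\phi$ is therefore
\[
\frac{(Y^2-1)f''+2Yf'}{16(\Im h_*)^2}-\frac{\sigma(Y^2-1)f'}{2\Im h_*}\le-cf+C\sqrt\sigma .
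\]
Here primes denote derivatives in $Y$, and $c,C>0$ do not depend on $\sigma$ or $Y$.

Fix a large $R$. Group the steps into blocks of length $p=p(E,\sigma,R)$, so long that averages along orbits of the limiting rotation approximate the angular averages to within $\sqrt\sigma$ on $\{Y\le2R\}$. Within one block, $h$ stays within $o(1)$ of such an orbit. Stop at the first end of a block at which $Y>R$. Before that time, for small $\lambda$, the conditional mean increment of $f$ over a block is at most $p\lambda^2(-cf+C\sqrt\sigma)$.

The total time is $\lambda^2N=1/\sigma+o(1)$, and $f(h_N)\le3$. It follows that
\[
\P(\text{stopped})\le\frac{C}{\sigma^2R},\qquad
\E\big[f(h_0);\ \text{not stopped}\big]\le Ce^{-c/\sigma}+C\sqrt\sigma .
\]
Since $f\ge Y^{-1/2}$, letting $\lambda\to0$, then $R\to\infty$ and then $\sigma\to0$ shows that $h_0$ leaves every compact set in probability. By \eqref{eq:lip} so does $\tilde\Gamma_0=h_0(r)$. This proves \eqref{eq:escape}. \qed

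\begin{thebibliography}{99}
\bibitem{AL} A.~Aggarwal and P.~Lopatto. Mobility edge for the Anderson model on the Bethe lattice. arXiv:2503.08949.

\bibitem{ASW} M.~Aizenman, R.~Sims and S.~Warzel. Stability of the absolutely continuous spectrum of random Schr\"odinger operators on tree graphs. \emph{Probab. Theory Relat. Fields}, 136:363--394, 2006.

\bibitem{AW05} M.~Aizenman and S.~Warzel. Persistence under weak disorder of AC spectra of quasi-periodic Schr\"odinger operators on trees graphs. \emph{Mosc. Math. J.}, 5:499--506, 2005.

\bibitem{AW13} M.~Aizenman and S.~Warzel. Resonant delocalization for random Schr\"odinger operators on tree graphs. \emph{J. Eur. Math. Soc.}, 15:1167--1222, 2013.

\bibitem{BP} S.~V. Breimesser and D.~B. Pearson. Asymptotic value distribution for solutions of the Schr\"odinger equation. \emph{Math. Phys. Anal. Geom.}, 3:385--403, 2000.

\bibitem{DS} R.~Drogin and C.~K. Smart. The regular tree Anderson model at low disorder. arXiv:2511.10564.

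\bibitem{FHS07} R.~Froese, D.~Hasler and W.~Spitzer. Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem. \emph{Commun. Math. Phys.}, 269:239--257, 2007.

\bibitem{FHS09} R.~Froese, D.~Hasler and W.~Spitzer. Absolutely continuous spectrum for a random potential on a tree with strong transverse correlations and large weighted loops. \emph{Rev. Math. Phys.}, 21:709--733, 2009.

\bibitem{Gam} T.~W. Gamelin. \emph{Uniform algebras and Jensen measures}. Cambridge University Press, 1978.

\bibitem{JL} V.~Jak\v{s}i\'c and Y.~Last. Extended states on the Bethe lattice revisited. arXiv:2610.11611.

\bibitem{JLW} V.~Jak\v{s}i\'c, Y.~Last and S.~Warzel. A note on extended states on the Bethe lattice. arXiv:2609.06987.

\bibitem{KLW} M.~Keller, D.~Lenz and S.~Warzel. Absolutely continuous spectrum for random operators on trees of finite cone type. \emph{J. Anal. Math.}, 118:363--396, 2012.

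\bibitem{KS} R.~Killip and B.~Simon. Sum rules for Jacobi matrices and their applications to spectral theory. \emph{Ann. Math.}, 158:253--321, 2003.

\bibitem{Klein} A.~Klein. Extended states in the Anderson model on the Bethe lattice. \emph{Adv. Math.}, 133:163--184, 1998.

\bibitem{Kot} S.~Kotani. Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators. In \emph{Stochastic analysis (Katata/Kyoto, 1982)}, pages 225--247. North-Holland, 1984.

\bibitem{Lloyd} P.~Lloyd. Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states. \emph{J. Phys. C}, 2:1717--1725, 1969.

\bibitem{PF} L.~Pastur and A.~Figotin. \emph{Spectra of random and almost-periodic operators}. Springer, 1992.

\bibitem{Sim} B.~Simon. Kotani theory for one dimensional stochastic Jacobi matrices. \emph{Commun. Math. Phys.}, 89:227--234, 1983.

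\bibitem{Teschl} G.~Teschl. \emph{Jacobi operators and completely integrable nonlinear lattices}. Amer. Math. Soc., 2000.
\end{thebibliography}

\end{document}
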